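\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=160mm,textheight=238mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H^d}
\newcommand{\dH}{d_{\mathbb H}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dd}{\mathop{}\!\mathrm d}

\title[Capacity and singularity on Poisson--Voronoi tessellations]{A short proof of the singularity of harmonic measure on hyperbolic Poisson--Voronoi tessellations}
\author{Claude}
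\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Sakamoto's theorem that simple random walk on the Poisson--Delaunay graph of $\mathbb H^d$ has almost surely singular harmonic measure, in every dimension and at every intensity. By Birkhoff's ergodic theorem, absolute continuity would force a uniform bound on the effective conductance from a vertex to infinity. A point at the center of a large hole in the configuration can violate any such bound.
\end{abstract}
\maketitle

\section{Introduction}
A Poisson point process $\omega$ in $\HH$ divides the space into Voronoi cells, and joining the nuclei of neighboring cells produces the Delaunay graph $\cG_\omega$. Simple random walk on this graph escapes with positive hyperbolic speed \cite{BPP18,Paq18,BKP21}, and consequently has a limit on the sphere at infinity. For the walk started at $x\in\omega$, the law $\nu_{\omega,x}$ of this limit is the \emph{harmonic measure}.

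Benjamini, Paquette, and Pfeffer \cite[Conjecture~1.10]{BPP18} predicted that in the plane this measure is singular, whatever the intensity. Sakamoto \cite{Sak26} recently confirmed the prediction in all dimensions.

\begin{theorem}[Sakamoto]\label{thm:main}
Let $\omega$ be a Poisson point process in $\HH$ with intensity measure $\lambda\vol$, where $d\ge2$ and $\lambda>0$. Almost surely, for every $x\in\omega$, the harmonic measure $\nu_{\omega,x}$ and Lebesgue measure on $\partial\HH$ are mutually singular. The same holds for $\omega\cup\{o\}$, where $o$ is a fixed point of $\HH$.
\end{theorem}

The purpose of this paper is to give a short proof that treats all dimensions alike. The only result about the walk on $\cG_\omega$ that we import is its convergence to the boundary, which the statement already presupposes.

\subsection{Related work}
The model for the conjecture is the dimension drop on Galton--Watson trees, due to Lyons, Pemantle, and Peres \cite{LPP95}. For Poisson--Delaunay graphs, Carrasco, Lessa, and Paquette \cite{CLP17} proved dimension drop at low intensity, and Sakamoto \cite{Sak24} obtained a formula for the dimension.

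The closest work is \cite{Sak26}, which contains the only other proof of Theorem~\ref{thm:main} that we know. There, double ergodicity of a rerooting relation shows that, under absolute continuity, the Na\"im current is a constant multiple of a restriction of the Liouville current. This is then contradicted by a specially designed insertion of points, whose effect is computed with the Doob--Na\"im formula when $d=2$ and with trace forms in general. Kosenko and Tiozzo \cite{KT26} had earlier compared the same two currents for cocompact Fuchsian groups; see also \cite{Bog26}.

We follow instead the older method of comparing a statistic along geodesics chosen by harmonic measure with the same statistic along geodesics chosen by Lebesgue measure. For lattices, it goes back to Guivarc'h and Le Jan \cite{GLJ93} and was developed in \cite{GMT15,RT21,Ben26}, where the statistics are windings or cusp excursions. Our statistic counts vertices of large capacity.

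\subsection{Outline of the proof}
The \emph{capacity} of a vertex is its degree times the probability that the walk started there never returns. Harmonic measure is either almost surely singular or almost surely absolutely continuous, and two observations exclude the second case.

First, absolute continuity bounds the capacities. Let $p$ be the proportion of vertices with capacity at least $M$. A bilateral walk discovers such vertices at a rate of order at least $Mp$. With probability at least $1/3$, the geodesic joining the two ends of the walk passes close to the conformal barycenter of the harmonic measure of the discovered vertex. A Lebesgue-typical geodesic, however, passes these barycenters at a rate of order only $p$. Hence $M$ is bounded.

Second, the capacities are unbounded. If we empty a large ball and put a point at its center, then with positive probability this point is joined to transient subgraphs in many disjoint half-spaces, and their conductances add up.

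From \cite{Sak26} we take the general plan of proving a dichotomy and then refuting absolute continuity by a local change of the configuration. We also take the use of the bilateral walk, its projection to the limiting geodesic, and the identity \eqref{eq:escape}. Our capacity bound can be viewed as the one-vertex part of Sakamoto's rigidity of the Na\"im current, but we prove it directly, and no result of \cite{Sak26} is used. Centering a measure on the sphere by a M\"obius map is the device of Hersch \cite{Her70} and of Douady and Earle \cite{DE86}. The arguments of Section~\ref{sec:preliminaries} are standard for unimodular random graphs; compare \cite{AL07,BC12}.

\subsection{Organization of the paper}
Section~\ref{sec:preliminaries} fixes notation and proves the dichotomy. Section~\ref{sec:bound} derives the capacity bound from absolute continuity. Section~\ref{sec:proof} produces vertices of large capacity and concludes.

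\section{Preliminaries}\label{sec:preliminaries}
\subsection{Poisson processes and Palm measures}
We use the Poincar\'e ball model with center $o$ and Euclidean norm $|\cdot|$. Hyperbolic distance is denoted by $\dH$, hyperbolic balls by $B(x,t)$, and the uniform probability measure on $\partial\HH=\mathbb S^{d-1}$ by $m$. The word \emph{invariant} refers to the full isometry group $G$ of $\HH$. This group preserves the $m$-null sets.

Let $\mu$ be the law of the Poisson process $\omega$ with intensity measure $\lambda\vol$, and let the \emph{Palm measure} $\mu_o$ be the law of $\omega\cup\{o\}$. The measure $\mu$ is invariant. Since disjoint regions carry independent configurations, the translations along any geodesic form a mixing flow for $\mu$. In particular, invariant events have $\mu$-measure $0$ or $1$.

For nonnegative Borel $F$, the Mecke identity \cite[Theorem~4.1]{LP18} states that
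\begin{equation}\label{eq:mecke}
\EE_\mu\sum_{x\in\omega}F(x,\omega)=\lambda\int_{\HH}\EE_\mu F(x,\omega\cup\{x\})\dd\vol(x).
\end{equation}
Taking $F(x,\omega)=\one_A(\omega)$ shows that an invariant event $A$ is $\mu$-null if and only if it is $\mu_o$-null. For invariant events we therefore simply say ``almost surely''.

\subsection{Delaunay graphs}
An open hyperbolic ball is \emph{empty} if it contains no point of $\omega$. Distinct points $x,y\in\omega$ are adjacent in $\cG_\omega$, written $x\sim_\omega y$, if they lie on the boundary of a common empty ball. This says that their Voronoi cells meet, which almost surely is the same as sharing a facet. The graph is connected because the cells form a locally finite closed cover of $\HH$.

If $x$ is on the boundary of a ball, we can \emph{shrink the ball toward $x$}: move the center along the radius to $x$, keeping $x$ on the boundary. The resulting balls are nested.

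\begin{lemma}\label{lem:moments}
The quantities $D=\EE_{\mu_o}\deg_\omega(o)$ and $\ell=\EE_{\mu_o}\sum_{x\sim_\omega o}\dH(o,x)$ are finite. In particular, $\cG_\omega$ is almost surely locally finite.
\end{lemma}
\begin{proof}
Suppose that $o$ and $x$ are adjacent in $\omega\cup\{o,x\}$, with $\dH(o,x)=2t>2$. Shrinking toward $o$ gives an empty ball of radius $t$ centered on $\partial B(o,t)$. Fix a $1$-net of this sphere with at most $Ce^{(d-1)t}$ points. The ball of radius $t-1$ around one of the net points is then empty, which has probability at most $Ce^{(d-1)t}\exp(-\lambda\vol B(o,t-1))$. This decays faster than any exponential in $t$, so the claim follows from \eqref{eq:mecke}.
\end{proof}

\subsection{Random walks and harmonic measures}
Under $\PP_x^\omega$, let $X=(X_n)_{n\in\ZZ}$ be the bilateral path formed by two independent simple random walks $(X_n)_{n\ge0}$ and $(X_{-n})_{n\ge0}$ on $\cG_\omega$, both started at $x$. We use the following consequence of positive speed \cite{BPP18,Paq18,BKP21} and Kaimanovich's criterion \cite[Theorem~7.2]{Kai00}.

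\begin{theorem}\label{thm:convergence}
For almost every $\omega$ and every $x\in\omega$, the limits $\Xi_\pm=\lim_{n\to\pm\infty}X_n$ exist in $\partial\HH$, $\PP_x^\omega$-almost surely.
\end{theorem}

Thus $(\Xi_-,\Xi_+)$ has law $\nu_{\omega,x}^{\otimes2}$, and $\nu_{g\omega,gx}=g_*\nu_{\omega,x}$ for $g\in G$. The measure $\nu_{\omega,x}$ is the average of $\nu_{\omega,y}$ over the neighbors $y$ of $x$. By connectivity, all the measures $\nu_{\omega,x}$, $x\in\omega$, are therefore equivalent.

Let $\Lambda$ be the law of $(\omega,X)$ when $\omega$ has law $D^{-1}\deg_\omega(o)\dd\mu_o(\omega)$ and, given $\omega$, the path $X$ has law $\PP_o^\omega$. The first marginal of $\Lambda$ is equivalent to $\mu_o$. Write $\theta X=(X_{n+1})_{n\in\ZZ}$.

\begin{lemma}\label{lem:stationary}
For every invariant Borel function $F(\omega,X)$, the sequence $(F(\omega,\theta^kX))_{k\in\ZZ}$ is stationary under $\Lambda$.
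\end{lemma}
\begin{proof}
Any Borel function of this sequence is again invariant, so it suffices to prove $\EE_\Lambda F(\omega,\theta X)=\EE_\Lambda F(\omega,X)$ for $F\ge0$. Put $f(x,y,\omega)=\EE_y^\omega[F(\omega,X)\mid X_{-1}=x]$ if $x\sim_\omega y$, and $f(x,y,\omega)=0$ otherwise. The degree bias cancels the probability of one step, so \eqref{eq:mecke} gives
\begin{align*}
D\,\EE_\Lambda F(\omega,\theta X)&=\EE_{\mu_o}\sum_{x\sim_\omega o}f(o,x,\omega)=\lambda\int\EE_\mu f(o,x,\omega\cup\{o,x\})\dd\vol(x),\\
D\,\EE_\Lambda F(\omega,X)&=\EE_{\mu_o}\sum_{x\sim_\omega o}f(x,o,\omega)=\lambda\int\EE_\mu f(x,o,\omega\cup\{o,x\})\dd\vol(x).
\end{align*}
The integrands agree because some isometry exchanges $o$ and $x$.
\end{proof}

\subsection{Dichotomy for measure classes}
\begin{lemma}\label{lem:dichotomy}
Either almost surely $\nu_{\omega,x}\perp m$ for all $x\in\omega$, or almost surely $\nu_{\omega,x}\ll m$ for all $x\in\omega$.
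\end{lemma}
\begin{proof}
Let $a_\omega(x)$ be the mass of the absolutely continuous part of $\nu_{\omega,x}$. This is an invariant Borel function of $(\omega,x)$. Given $\omega$, choose an $m$-conull Borel set $S$ that is null for the singular parts of the countably many measures $\nu_{\omega,x}$. Then $a_\omega(x)=\PP_x^\omega(\Xi_+\in S)$, and L\'evy's zero--one law shows that $a_\omega(X_n)$ converges almost surely to $0$ or $1$. By Lemma~\ref{lem:stationary}, the law of $a_\omega(X_n)$ under $\Lambda$ does not depend on $n$. Hence $a_\omega(o)\in\{0,1\}$ for $\mu_o$-almost every $\omega$. Since the measures $\nu_{\omega,x}$ are equivalent, the two events in the statement have conull union. Both are invariant, so one of them is conull.
\end{proof}

\section{Capacities under absolute continuity}\label{sec:bound}
\subsection{Capacities and barycenters}
The \emph{capacity} of a vertex $x$ in a locally finite graph $\Gamma$ is its effective conductance to infinity,
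\begin{equation}\label{eq:capacity}
\capa_\Gamma(x)=\deg_\Gamma(x)\,\PP^\Gamma_x(X_n\ne x\text{ for all }n\ge1)=\inf_f\sum_{\{u,u'\}\in E(\Gamma)}\bigl(f(u)-f(u')\bigr)^2.
\end{equation}
Here $\PP_x^\Gamma$ is the law of simple random walk on $\Gamma$, and $f$ ranges over finitely supported functions with $f(x)=1$. The second equality is the Dirichlet principle \cite[Chapter~2]{LP16}, and the sum is called the \emph{energy} of $f$. An isolated vertex has capacity zero. We abbreviate $\capa_{\cG_\omega}$ to $\capa_\omega$.

By the strong Markov property, conditioning on a return to $x$ does not change the law of $\Xi_+$. The same is then true of the complementary event, so for Borel $A\subset\partial\HH$,
\begin{equation}\label{eq:escape}
\deg_\omega(x)\,\PP_x^\omega(X_n\ne x\text{ for all }n\ge1,\ \Xi_+\in A)=\capa_\omega(x)\,\nu_{\omega,x}(A).
\end{equation}

Every nonatomic probability measure $\nu$ on $\mathbb S^{d-1}$ has a \emph{conformal barycenter} $\beta(\nu)\in\HH$, the unique minimizer of $z\mapsto\int\log\frac{|z-\xi|^2}{1-|z|^2}\dd\nu(\xi)$. The map $\beta$ is Borel and satisfies $\beta(g_*\nu)=g\beta(\nu)$ for $g\in G$. Moreover, $\beta(\nu)=o$ if and only if $\int\xi\dd\nu(\xi)=0$. See \cite[Sections~2 and~11]{DE86}. For distinct $\xi,\eta\in\partial\HH$, let $\gamma_{\xi,\eta}$ denote the geodesic with these endpoints.

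\begin{lemma}\label{lem:barycenter}
For every nonatomic probability measure $\nu$ on $\partial\HH$,
\[
\nu^{\otimes2}\bigl\{(\xi,\eta)\colon\dH(\beta(\nu),\gamma_{\xi,\eta})\le3/2\bigr\}\ge1/3.
\]
\end{lemma}
\begin{proof}
By equivariance we may assume $\beta(\nu)=o$. Then $|\xi-\eta|^2=2-2\,\xi\cdot\eta$ has mean $2$ and is at most $4$, so it is at least $1$ with probability at least $1/3$. On that event,
$\cosh\dH(o,\gamma_{\xi,\eta})=2/|\xi-\eta|\le2<\cosh(3/2)$.
\end{proof}

\subsection{The capacity bound}
Put $v=\vol B(o,2)$, and recall $\ell$ from Lemma~\ref{lem:moments}.

\begin{proposition}\label{prop:bounded}
Suppose that almost surely $\nu_{\omega,x}\ll m$ for all $x\in\omega$. Then $\capa_\omega(o)\le6\lambda v\ell$ for $\mu_o$-almost every $\omega$.
\end{proposition}
\begin{proof}
Write $\beta_\omega(x)=\beta(\nu_{\omega,x})$. Given $M,T>0$, call $x\in\omega$ \emph{marked} if
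\[
\capa_\omega(x)\ge M\quad\text{and}\quad\dH(x,\beta_\omega(x))\le T,
\]
and let $p=\mu_o(o\text{ is marked})$. Since $T$ can be taken arbitrarily large, it suffices to show that $p>0$ implies $M\le6\lambda v\ell$.

We first count marked vertices along a Lebesgue-typical geodesic. For $y\in\HH$, let $N_\omega(y)$ be the number of marked $x\in\omega$ with $\dH(\beta_\omega(x),y)\le2$. Applying \eqref{eq:mecke}, and then an isometry exchanging $o$ and $x$, we find
\[
\EE_\mu N_\omega(o)=\lambda\int\mu_o\bigl(o\text{ is marked},\ \dH(\beta_\omega(o),x)\le2\bigr)\dd\vol(x)=\lambda pv.
\]
Call a unit-speed geodesic $\gamma$ \emph{typical} for $\omega$ if
\begin{equation}\label{eq:typical}
\lim_{t\to\infty}\frac1{2t}\int_{-t}^tN_\omega(\gamma(s))\dd s=\lambda pv.
\end{equation}
As $N_\omega\ge0$, this property does not depend on the unit-speed parametrization. Since $N_{g\omega}(gy)=N_\omega(y)$, Birkhoff's theorem for the translations along a fixed geodesic shows that this geodesic is $\mu$-almost surely typical. By Fubini's theorem, for $\mu$-almost every $\omega$, the geodesic $\gamma_{\xi,\eta}$ is typical for $m^{\otimes2}$-almost every $(\xi,\eta)$. This is an invariant property of $\omega$, so it also holds for $\mu_o$-almost every $\omega$.

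Now sample $(\omega,X)$ from $\Lambda$. Given $\omega$, the pair $(\Xi_-,\Xi_+)$ has law $\nu_{\omega,o}^{\otimes2}\ll m^{\otimes2}$. Hence, almost surely, the geodesic $\gamma=\gamma_{\Xi_-,\Xi_+}$ is well defined and typical.

Next we count marked vertices along the walk. Let
\[
A_k=\bigl\{X_k\text{ is marked},\ X_j\ne X_k\text{ for all }j<k,\ \dH(\beta_\omega(X_k),\gamma)\le3/2\bigr\}.
\]
Apply \eqref{eq:escape} to the past of the walk, which is independent of the future given $\omega$. With Lemma~\ref{lem:barycenter}, this gives
\begin{equation}\label{eq:lower}
\Lambda(A_0)=\frac1D\,\EE_{\mu_o}\Bigl[\one_{\{o\text{ is marked}\}}\capa_\omega(o)\,\nu_{\omega,o}^{\otimes2}\bigl\{\dH(\beta_\omega(o),\gamma_{\xi,\eta})\le3/2\bigr\}\Bigr]\ge\frac{Mp}{3D}.
\end{equation}

Finally we compare the two counts. Parametrize $\gamma$ so that $\gamma(0)$ is its point nearest to $o$, and put $L_n=\sum_{k=0}^{n-1}\dH(X_k,X_{k+1})$, which tends to infinity. Suppose that $A_k$ occurs with $0\le k<n$. Then $\dH(o,\beta_\omega(X_k))\le L_n+T$. Nearest-point projection to $\gamma$ is $1$-Lipschitz, so $\beta_\omega(X_k)$ projects to a point $\gamma(s_k)$ with $|s_k|\le L_n+T$. Moreover, $X_k$ is counted in $N_\omega(\gamma(s))$ whenever $|s-s_k|\le1/2$. Different such $k$ give different vertices $X_k$, because each is a first visit. Therefore, by \eqref{eq:typical},
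\[
\frac1n\sum_{k=0}^{n-1}\one_{A_k}\le\frac1n\int_{|s|\le L_n+T+1}N_\omega(\gamma(s))\dd s=\bigl(2\lambda pv+o(1)\bigr)\frac{L_n}n.
\]
The sequences $\one_{A_k}$ and $\dH(X_k,X_{k+1})$ are stationary by Lemma~\ref{lem:stationary}, with means $\Lambda(A_0)$ and $\ell/D$. By Birkhoff's theorem, their averages converge almost surely to random variables with these same means. Passing to the limit and taking expectations, we obtain $\Lambda(A_0)\le2\lambda pv\ell/D$. If $p>0$, comparison with \eqref{eq:lower} gives $M\le6\lambda v\ell$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
It remains to show that $\capa_\omega(o)$ is an unbounded random variable. This section makes no assumption on the measure class of $\nu_{\omega,x}$.

\subsection{Half-spaces}
For a closed hyperbolic half-space $H$ and $z\in\omega\cap H$, let $\capa_\omega^H(z)$ be the capacity of $z$ in the subgraph of $\cG_\omega$ induced by $\omega\cap H$.

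\begin{lemma}\label{lem:half-space}
There is $\varepsilon\in(0,1]$ such that, for every closed half-space $H$ and every point $z\in\HH$ on its bounding hyperplane,
\[
\mu\bigl(\capa^H_{\omega\cup\{z\}}(z)\ge\varepsilon\bigr)\ge\varepsilon.
\]
\end{lemma}
\begin{proof}
The group $G$ acts transitively on such pairs $(z,H)$, so the law of this capacity does not depend on the pair. If the lemma fails, the capacity is thus almost surely zero for every pair.

Let $\pi(u)=2u_1/(1+|u|^2)$ be the first coordinate in the Klein model. It is continuous on the closed unit ball, and its level sets in $\HH$ are hyperplanes. Put $H_z^+=\{\pi\ge\pi(z)\}$ and $H_z^-=\{\pi\le\pi(z)\}$. By \eqref{eq:mecke}, for $\mu$-almost every $\omega$ we have $\capa_\omega^H(z)=0$ for all $z\in\omega$ and $H\in\{H_z^+,H_z^-\}$. A finite path in $\omega\cap H$ is at least as likely for the walk on the induced subgraph as for the walk on $\cG_\omega$, since the degrees there are no larger. It follows that
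\[
\PP_z^\omega\bigl(X_n\in H\setminus\{z\}\text{ for all }n\ge1\bigr)=0
\]
for all these $z$ and $H$.

On the other hand, $(\pi(X_n))_{n\ge0}$ converges almost surely by Theorem~\ref{thm:convergence}, and a convergent real sequence attains its minimum or its maximum. Let $z$ be a vertex of the path where this happens. After its last visit to $z$, the walk stays forever in $H_z^+\setminus\{z\}$ or forever in $H_z^-\setminus\{z\}$. There are only countably many choices for $z$ and for the time of this visit, so by the Markov property this has probability zero, a contradiction.
\end{proof}

\subsection{Vertices of large capacity}
\begin{proposition}\label{prop:unbounded}
For every $M>0$, we have $\mu_o(\capa_\omega(o)\ge M)>0$.
\end{proposition}
\begin{proof}
Take $\varepsilon$ from Lemma~\ref{lem:half-space} and fix $n\ge8M/\varepsilon^2$. Choose $\delta\in(0,\pi/2)$ so small that a spherical cap of angular radius $2\delta$ has $m$-measure at most $\varepsilon/(2n)$. Put $r=\cos\delta$, and choose $r'<1$ so that the shell $A=\{r\le|u|<r'\}$ satisfies $\lambda\vol(A)=n$. Sample $\omega$ from $\mu$ and set
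\[
\omega'=\{o\}\cup\{x\in\omega\colon|x|\ge r\}.
\]
The law of $\omega'$ is $\mu_o$ conditioned on the event, of positive probability, that $o$ is the only point in $\{|u|<r\}$. It therefore suffices to show that $\capa_{\omega'}(o)\ge M$ with positive probability.

Write $\angle(u,z)$ for the angle at $o$. For $z\in A$, let $H_z$ be the closed half-space not containing $o$ whose bounding hyperplane is orthogonal to $[o,z]$ at $z$. Its point nearest to $o$ is $z$. By the formula for the angle of parallelism, every $u\in H_z$ satisfies $\cos\angle(u,z)\ge\tanh\dH(o,z)\ge|z|\ge r$. Thus
\begin{equation}\label{eq:cone}
H_z\subset\{u\colon|u|\ge r,\ \angle(u,z)\le\delta\},
\end{equation}
and in particular $\omega\cap H_z=\omega'\cap H_z$. Call $z\in\omega\cap A$ \emph{good} if
\begin{enumerate}
\item[(i)] $\capa_\omega^{H_z}(z)\ge\varepsilon$;
\item[(ii)] every other point $u\in\omega\cap A$ satisfies $\angle(u,z)>2\delta$.
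\end{enumerate}
For fixed $z\in A$, condition (i) holds in $\omega\cup\{z\}$ with probability at least $\varepsilon$, and (ii) fails with probability at most $n\cdot\varepsilon/(2n)$. By \eqref{eq:mecke}, the expected number of good points is at least $n\varepsilon/2$. Hence, with positive probability, there are at least $n\varepsilon/2$ of them. We work on this event, and record two facts about $\cG_{\omega'}$.

\emph{Every good point $z$ is adjacent to $o$.} The open ball with diameter $[o,z]$ is $\{u\colon|u|^2<u\cdot z\}$. A point $u\in\omega'$ in this ball would satisfy $r\le|u|<|z|\cos\angle(u,z)$. It would then lie in $A\setminus\{z\}$ and have $\angle(u,z)<\delta$, contrary to (ii).

\emph{If $x,y\in\omega\cap H_z$ are adjacent in $\cG_\omega$ but not in $\cG_{\omega'}$, then both are adjacent to $o$.} Take a ball that is empty for $\omega$ and has $x$ and $y$ on its boundary. It is not empty for $\omega'$, so it contains $o$, and it contains no other point of $\omega'$. Shrinking it toward $x$ until $o$ lies on its boundary shows that $x\sim_{\omega'}o$. The same applies to $y$.

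Now let $f\colon\omega'\to\mathbb R$ be finitely supported with $f(o)=1$. For good $z$, let $E_z$ be the set of edges of $\cG_{\omega'}$ with both endpoints in $H_z\cup\{o\}$. These sets are pairwise disjoint by \eqref{eq:cone} and (ii). We claim that $f$ has energy at least $\varepsilon/4$ on each of them.

If $f(y)<1/2$ for some neighbor $y\in H_z$ of $o$, then the edge $\{o,y\}$ alone contributes at least $1/4$. Otherwise, $h=\min(2f,1)$ equals $1$ at every neighbor of $o$ in $H_z$. By the first fact, $h(z)=1$. By the second, $h$ is constant across every edge of $\cG_\omega$ in $H_z$ that is missing from $\cG_{\omega'}$. So (i) and \eqref{eq:capacity} give
\[
\varepsilon\le\sum_{\substack{\{x,y\}\subset\omega\cap H_z\\ x\sim_\omega y}}\bigl(h(x)-h(y)\bigr)^2\le4\sum_{\{x,y\}\in E_z}\bigl(f(x)-f(y)\bigr)^2,
\]
which proves the claim. Summing over the good points and taking the infimum over $f$, we obtain $\capa_{\omega'}(o)\ge n\varepsilon^2/8\ge M$.
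\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:bounded} and~\ref{prop:unbounded} together exclude the absolutely continuous alternative in Lemma~\ref{lem:dichotomy}. Hence $\nu_{\omega,x}\perp m$ for all $x\in\omega$, almost surely under both $\mu$ and $\mu_o$.
\end{proof}

\end{document}
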